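\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{{\rm Leb}}
\DeclareMathOperator{\co}{co}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

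\title{A Strassen theorem for the VIX and its extremal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Options on the S\&P 500 fix the marginals of a martingale, and the squared VIX is a conditional expectation of a convex payoff written on this martingale. We determine which joint laws of the index and the VIX are compatible with given marginals, for an arbitrary set of maturities and without regularity assumptions. For two maturities, the answer is a family of one-dimensional convex order relations. The key fact is that the attainable conditional expectations form the core of a supermodular set function built from shadows. We deduce that, among all calibrated models, the squared VIX has a least element in the convex order, and we obtain a formula for the superreplication price of VIX futures. At the other extreme, the subreplication price is attained only by shadow couplings ranked by their own VIX. Finally, for a regular full surface of smiles, we show that local volatility never maximizes the VIX future unless its VIX is constant, and that finitely many VIX quotes in the interior of the attainable range can always be matched without jumps.
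\end{abstract}

{\bf Keywords:} Martingale optimal transport, VIX, Robust finance, Convex order, Shadow couplings, Supermodularity.

\section{Introduction}

When interest rates vanish, a pricing model for an asset is a martingale $(X_t)$ on a filtered probability space $(\Omega,\F,\P,(\F_t))$. The prices of the calls with maturity $t$ prescribe the law $\mu_t$ of $X_t$ \cite{BrLi78}. If $\T$ is the set of quoted maturities, robust finance studies all \emph{calibrated models} at once, namely those in which
\begin{equation}\label{eq:calibrated}
 (X_t)_{t\in\T}\text{ is an }(\F_t)\text{-martingale and }X_t\sim\mu_t\text{ for every }t\in\T.
\end{equation}
By the theorems of Strassen \cite{St65} and Kellerer \cite{Ke72}, such a model exists exactly when the marginals increase in the convex order.

The market also trades a quantity that depends on the filtration. If $X$ is the S\&P 500 and $T_2=T_1+\tau$, with $\tau$ equal to 30 days, the VIX at time $T_1$ is the square root of
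\begin{equation}\label{eq:V}
 V:=\E[f(X_{T_2})\mid\F_{T_1}]-f(X_{T_1}),
\end{equation}
where $f=-\frac2\tau\ln$. The robust bounds for the VIX future are
\begin{equation}\label{eq:bounds}
 D_{\rm sub}:=\inf\E\big[\sqrt V\big]\quad\text{and}\quad D_{\rm super}:=\sup\E\big[\sqrt V\big],
\end{equation}
both taken over calibrated models. Behind these bounds, and behind the joint calibration of S\&P 500 and VIX options, lies one question: \emph{which random variables $V$ are compatible with the marginals?}

For two maturities, De Marco and Henry-Labord\`ere \cite{DeHe15} and Guyon, Menegaux and Nutz \cite{GuMeNu17} formulated VIX bounds as constrained martingale transport problems. By \cite[Section 4]{GuMeNu17}, the values \eqref{eq:bounds} are the sub- and superreplication prices. Guyon \cite{Gu24} developed the duality for joint calibration. Continuity in the marginals was proved for $D_{\rm super}$ in \cite{BeJoMaPa23}, and for $D_{\rm sub}$ by Jourdain and Pammer \cite{JoPa23}. The latter add an information parameter to martingale transport, and treat VIX futures, American options and shadow couplings as three instances of this extension.

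To our knowledge, neither the compatible $V$ nor the extremal models have been identified for general marginals. Even the criterion of \cite{GuMeNu17} for a constant VIX is a convex order relation in the plane, and such relations cannot in general be checked on one-dimensional projections \cite{ElHi92}. When all maturities are quoted, the local volatility model was long expected to make $V$ smallest in the convex order. Guyon \cite{Gu20} observed the opposite ordering in market data, and Acciaio and Guyon \cite{AcGu20} constructed a counterexample. This leaves open whether any model has that minimality property. A related debate is whether joint calibration requires jumps. Continuous models that fit market data were proposed in \cite{GaJuRo20,GuLoObWa22}.

In this article we answer the question above, in the framework of \cite{JoPa23}, for every convex $f$ and every set of maturities. The compatible $V$ are those that satisfy one explicit lower bound on each event (Theorem \ref{thm:main}). For two maturities, this reduces to
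\[
 bX_{T_1}+\ln X_{T_1}-\frac\tau2V\ \le_{cx}\ bX_{T_2}+\ln X_{T_2}\qquad\text{for all }b\in\R
\]
(Theorem \ref{thm:two}). It follows that a least $V$ in the convex order always exists. It is a function of $X_{T_1}$, and we compute its law, hence $D_{\rm super}$ (Theorem \ref{thm:least}). The three examples of \cite{JoPa23} turn out to be parts of the same structure: shadow couplings attain $D_{\rm sub}$, and the argument for $D_{\rm super}$ gives the lowest price of an American option with two exercise dates. We also settle, for regular surfaces, when local volatility is extremal, and we show that jumps can only matter on the boundary of the set of attainable VIX prices.

The proofs rest on the shadows of Beiglb\"ock and Juillet \cite{BeJu16,BeJu21} and on their versions for several marginals \cite{NuStTa20,BrHuJu22}. We combine them with two classical ideas from combinatorial optimization and game theory. One is the greedy description of the core of a supermodular function, due to Edmonds \cite{Ed70} and Shapley \cite{Sh71}. The other is the most egalitarian point of such a core, due to Fujishige \cite{Fu80} and to Dutta and Ray \cite{DuRa89}. Theorem \ref{thm:main} resembles Border's theorem on auctions \cite{Bo91}. Theorem \ref{thm:least} is a martingale counterpart of the fact that barycentric weak transport on the line has an optimizer that does not depend on the convex cost \cite{GoRoSaShTe18}.

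Our characterization concerns one VIX date, and the joint law of $(X_{T_1},V)$. If only the law of $V$ is given, a coupling with $\mu_{T_1}$ remains to be chosen. Likewise, our formulas for $D_{\rm sub}$ are variational. Remark \ref{rem:nogreatest} shows that no universal extremal model exists on that side.

\subsection{Notation}

Throughout, $\X\subseteq\R$ is an open interval, $f\colon\X\to\R$ is convex and $\U$ is a Polish space. Measures on $\X$ are finite and non-negative, and have a finite first moment. We write $\eta(h)=\int h\,d\eta$. The relation $\eta\le\theta$ is the setwise order, and $\eta\le_{cx}\theta$ means that $\eta(h)\le\theta(h)$ for all convex $h$. For random variables, $\le_{cx}$ refers to their laws. We denote by $\Pi(\cdot,\cdot)$ the set of couplings, by $\W_1$ the Wasserstein distance and by $\Leb$ the uniform law on $[0,1]$.

Except in Subsections \ref{ssec:continuous} and \ref{ssec:proof.continuous}, $\T$ is an arbitrary subset of $[T_1,T_2]$ that contains $T_1$ and $T_2$. Maturities outside this window put no further constraint on $(X_{T_1},V)$, because martingales can be concatenated at $T_1$ and $T_2$. The probability measures $(\mu_t)_{t\in\T}$ on $\X$ increase in the convex order, and $f\in L^1(\mu_{T_2})$. We set
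\[
 \mu:=\mu_{T_1},\qquad \nu:=\mu_{T_2},\qquad m:=\nu(f)-\mu(f).
\]
In every calibrated model, $V$ is defined by \eqref{eq:V}, so that $V\ge0$ and $\E[V]=m$. No regularity of paths or filtrations is imposed in \eqref{eq:calibrated}. A \emph{grid} is a set $F=\{T_1=t_0<\dots<t_n=T_2\}\subseteq\T$. For a measure $\bar\mu$ on $\X\times\U$ and a Borel set $A\subseteq\X\times\U$, we write $\bar\mu_A$ for the first marginal of $\1_A\bar\mu$.

Let $h\colon\X\to\R$ be convex and $I=(a,b)$ with $a<b$ in $\X$. We denote by $\ell^h_I$ the affine function that agrees with $h$ at $a$ and $b$, and set
\[
 g^h_I:=(\ell^h_I-h)^+ .
\]
This function is bounded and vanishes outside $I$. The letter $\I$ always stands for a finite, possibly empty, family of pairwise disjoint intervals of this kind, and $g^h_\I:=\sum_{I\in\I}g^h_I$. Note that $h+g^h_\I$ is convex. We drop the superscript when $h=f$.

\subsection{Organization of the paper}

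The results are stated in Section \ref{sec:main}. Subsection \ref{ssec:strassen} contains the characterization. We apply it to superreplication in Subsection \ref{ssec:super}, to subreplication in Subsection \ref{ssec:sub} and to American options in Subsection \ref{ssec:american}. Subsection \ref{ssec:continuous} deals with continuous models. All proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{A Strassen theorem for the VIX}\label{ssec:strassen}

Suppose that some measure $\theta$ satisfies $\eta\le_{cx}\theta\le\rho$. By \cite[Lemma 4.6]{BeJu16}, there is then a least such $\theta$ in the convex order. It is called the \emph{shadow} of $\eta$ in $\rho$ and is denoted by $S^\rho(\eta)$. For $\eta\le\mu$ and a grid $F$, we define
\[
 S_0^F(\eta):=\eta,\qquad S^F_k(\eta):=S^{\mu_{t_k}}\big(S^F_{k-1}(\eta)\big),\quad 1\le k\le n.
\]
These shadows exist by Strassen's theorem, since $S^F_{k-1}(\eta)\le\mu_{t_{k-1}}\le_{cx}\mu_{t_k}$. We set
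\begin{equation}\label{eq:G}
 G_F(\eta):=S_n^F(\eta)(f)-\eta(f),\qquad G(\eta):=\sup_{F}G_F(\eta).
\end{equation}

Let $\bar\mu$ be a probability measure on $\X\times\U$ with first marginal $\mu$. As in \cite{JoPa23}, the second coordinate represents additional information available at time $T_1$. Let $\Pi_M(\bar\mu)$ be the set of laws of $(U,(X_t)_{t\in\T})$ on $\U\times\X^\T$ such that $(X_{T_1},U)\sim\bar\mu$ and \eqref{eq:calibrated} holds with $\F_t=\sigma(U,X_s:s\le t)$. Under such a law, $V=v(X_{T_1},U)$ for some $v\in L^1(\bar\mu)$. We denote by $\V(\bar\mu)$ the set of all functions $v$ obtained in this way.

\begin{theorem}\label{thm:main}
Let $v\in L^1(\bar\mu)$ satisfy $\bar\mu(v)=m$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $v\in\V(\bar\mu)$;
\item for every Borel set $A\subseteq\X\times\U$,
\begin{equation}\label{eq:core}
 \int_Av\,d\bar\mu\ge G(\bar\mu_A);
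\end{equation}
\item for every grid and all convex functions $h_0\ge h_1\ge\dots\ge h_n=f$ with $h_0-f$ bounded,
\[
 \int\big(h_0(x)-f(x)-v(x,u)\big)^+\,\bar\mu(dx,du)\le\sum_{k=1}^n\mu_{t_k}(h_{k-1}-h_k).
\]
\end{enumerate}
\end{theorem}

Taking $\U=[0,\infty)$ and $v(x,u)=u$, we obtain all the laws of $(X_{T_1},V)$ in calibrated models. In particular, a law $\lambda$ for the squared VIX, with mean $m$, can be calibrated jointly with $(\mu_t)_{t\in\T}$ if and only if some $\bar\mu\in\Pi(\mu,\lambda)$ satisfies (iii).

We say that $A$ is \emph{tight} for $v$ if equality holds in \eqref{eq:core}. The next statement is a version of the existence of shadow couplings and shadow martingales \cite{BeJu21,BrHuJu22}. We include its short proof.

\begin{proposition}\label{prop:chain}
For every family of Borel subsets of $\X\times\U$ that is totally ordered by inclusion, there is $v\in\V(\bar\mu)$ for which all the sets of the family are tight.
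\end{proposition}

Applied to $\{A\cap B,A\cup B\}$, this shows that $A\mapsto G(\bar\mu_A)$ is supermodular. Theorem \ref{thm:main} says that $\V(\bar\mu)$ is the core of this set function. For two maturities, a two-parameter family of inequalities suffices.

\begin{theorem}\label{thm:two}
Let $\T=\{T_1,T_2\}$ and let $v\in L^1(\bar\mu)$ be non-negative. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $v\in\V(\bar\mu)$;
\item if $(X,U)\sim\bar\mu$ and $Y\sim\nu$, then $bX+f(X)+v(X,U)\le_{cx}bY+f(Y)$ for every $b\in\R$;
\item $\bar\mu(v)=m$ and, for every interval $I$ with endpoints in $\X$,
\begin{equation}\label{eq:hinge}
 \int\big(g_I(x)-v(x,u)\big)^+\,\bar\mu(dx,du)\le\nu(g_I).
\end{equation}
\end{enumerate}
\end{theorem}

A violation of \eqref{eq:hinge} comes with an explicit arbitrage. Indeed, for $x,y\in\X$ and $v\ge0$,
\begin{equation}\label{eq:pathwise}
 (g_I(x)-v)^+\le g_I(y)+\1_{\{g_I(x)>v\}}\Big(\big(f(y)-f(x)-v\big)-\ell_I'\,(y-x)\Big).
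\end{equation}
The right-hand side consists of a vanilla option and of two costless trades made at $T_1$, one in the forward-starting log-contract and one in the index.

\subsection{The least VIX and superreplication}\label{ssec:super}

We write $\V(\mu)$ when $\U$ is a single point, and define for $c\ge0$
\begin{equation}\label{eq:Psi}
 \Psi(c):=\sup\big\{G(\mu|_A)-c\,\mu(A):A\subseteq\X\text{ Borel}\big\}.
\end{equation}

\begin{theorem}\label{thm:least}
There is a unique $v_\star\in\V(\mu)$ such that, in every calibrated model,
\[
 v_\star(X_{T_1})\le_{cx}V.
\]
For every $c\ge0$ we have $\mu((v_\star-c)^+)=\Psi(c)$, and $\{v_\star>c\}$ is the smallest maximizer in \eqref{eq:Psi}, up to $\mu$-null sets. Moreover,
\begin{equation}\label{eq:super}
 D_{\rm super}=\mu\big(\sqrt{v_\star}\big)=\int_0^\infty\frac{m-\Psi(c)}{4c^{3/2}}\,dc,
\end{equation}
and a calibrated model attains $D_{\rm super}$ if and only if $V=v_\star(X_{T_1})$ a.s. When $\T=\{T_1,T_2\}$,
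\begin{equation}\label{eq:Psi.two}
 \Psi(c)=\sup_{\I}\sum_{I\in\I}\Big(\mu\big((g_I-c)^+\big)-\nu(g_I)\Big).
\end{equation}
\end{theorem}

Since $v\mapsto(K-\sqrt v)^+$ is convex, the same model minimizes the prices of the VIX puts of all strikes. For two maturities, the classical bound $D_{\rm super}\le\sqrt m$ is sharp if and only if $\mu((g_I-m)^+)\le\nu(g_I)$ for every interval $I$.

\subsection{Shadow couplings and subreplication}\label{ssec:sub}

For $\bar\mu\in\Pi(\mu,\Leb)$ and $u\in[0,1]$, we abbreviate $\bar\mu_{[0,u]}:=\bar\mu_{\X\times[0,u]}$. By \cite[Theorem 1.1]{BeJu21}, when $\T=\{T_1,T_2\}$ there is a unique element of $\Pi_M(\bar\mu)$ under which $\P(U\le u,X_{T_2}\in\cdot)=S^\nu(\bar\mu_{[0,u]})$ for all $u$. It is the \emph{lifted shadow coupling} with source $\bar\mu$. Under this law, $X_{T_2}$ takes at most two values given $(X_{T_1},U)$.

In a calibrated model, we call \emph{rank of $V$} any uniform $\F_{T_1}$-measurable variable $U$ of which $V$ is a non-decreasing function. A rank always exists once an independent uniform variable has been added to $\F_{T_1}$.

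\begin{theorem}\label{thm:sub}
The infimum $D_{\rm sub}$ is attained, and
\[
 D_{\rm sub}=\min_{\bar\mu\in\Pi(\mu,\Leb)}\int_0^1\sqrt{\partial_uG(\bar\mu_{[0,u]})}\,du.
\]
If a model attains $D_{\rm sub}$, $U$ is a rank of $V$ and $(X_{T_1},U)\sim\bar\mu$, then $\E[V\1_{\{U\le u\}}]=G(\bar\mu_{[0,u]})$ for every $u$. If in addition $\T=\{T_1,T_2\}$ and $f$ is strictly convex, the law of $(U,X_{T_1},X_{T_2})$ is the lifted shadow coupling with source $\bar\mu$.
\end{theorem}

In \cite{GuMeNu17}, tractable lower bounds for $D_{\rm sub}$ are obtained from functionally generated portfolios, each determined by one concave or convex function on the line. The portfolios \eqref{eq:pathwise} are of this kind, and their finite combinations give the exact price.

\begin{corollary}\label{cor:dual}
When $\T=\{T_1,T_2\}$,
\[
 D_{\rm sub}=\sup\Big\{\int\min_{v\ge0}\Big(\sqrt v+\beta_0v+\sum_{j=1}^N\beta_j\big(g_{I_j}(x)-v\big)^+\Big)\mu(dx)-\beta_0m-\sum_{j=1}^N\beta_j\,\nu(g_{I_j})\Big\},
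\]
where the supremum is over $N\ge0$, $\beta_0,\dots,\beta_N>0$ and intervals $I_1,\dots,I_N$ with endpoints in $\X$.
\end{corollary}

\begin{remark}\label{rem:nogreatest}
In general there is no greatest $V$ in the convex order. Take two maturities, $f(x)=x^2$, $\mu=\frac12(\delta_0+\delta_1)$ and $\nu=\frac3{16}\delta_{-2}+\frac38\delta_0+\frac7{16}\delta_2$. A law on $\{-2,0,2\}$ is determined by its first two moments. Hence the only constraints are $\E[V]=2$, $V\in[0,4]$ on $\{X_{T_1}=0\}$, and $V\in[1,3]$ on $\{X_{T_1}=1\}$. One model has $\P(V=0)=\frac38$ and another has $\P(V=4)=\frac38$. A model dominating both would satisfy $\P(V\in\{0,4\})\ge\frac34$, but this event is contained in $\{X_{T_1}=0\}$.
\end{remark}

\subsection{American options}\label{ssec:american}

Consider an option that pays $\Phi(X_{T_1})$ if exercised at $T_1$ and $f(X_{T_2})$ if exercised at $T_2$, where $\Phi\in L^1(\mu)$. Its price in a calibrated model is $\E[\Phi(X_{T_1})\vee(f(X_{T_1})+V)]$. The highest price is studied in \cite{HoNo19} for puts, and its stability in \cite{JoPa23}. The lowest price of Bermudan options is the subject of the recent preprint \cite{Mi26}, where a shadow construction also appears. We claim no priority for the use of shadows in that problem, and only record what our argument gives.

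\begin{corollary}\label{cor:american}
The lowest price over calibrated models is attained and equals
\[
 \mu(\Phi)+\max_{A\subseteq\X\text{ Borel}}\Big\{G(\mu|_A)-\int_A(\Phi-f)\,d\mu\Big\}.
\]
When $\T=\{T_1,T_2\}$, this is $\sup_\I\{\mu(\Phi\vee(f+g_\I))-\nu(g_\I)\}$.
\end{corollary}

\subsection{Local volatility and continuous models}\label{ssec:continuous}

In this subsection $\T=[0,T]$, $\X=(0,\infty)$ and $f=-\frac2\tau\ln$. For $s\le T-\tau$, the squared VIX at time $s$ is $V_s:=\E[f(X_{s+\tau})\mid\F_s]-f(X_s)$. A model is \emph{continuous} if $X$ has continuous paths.

\begin{assumption}\label{ass:A}
The measures $(\mu_t)_{t\in[0,T]}$ are the marginals of the solution of $dX_t=\sigma(t,X_t)X_t\,dB_t$, $X_0=x_0>0$, where $(t,z)\mapsto\sigma(t,e^z)$ is Lipschitz, bounded and bounded away from $0$.
\end{assumption}

Fix $T_1\le T-\tau$. In the local volatility model, $V_{T_1}=v_{\rm loc}(X_{T_1})$ for a bounded function $v_{\rm loc}$. The phenomenon found in \cite{AcGu20} for a specific surface occurs whenever it can.

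\begin{proposition}\label{prop:localvol}
Under Assumption \ref{ass:A}, suppose that $v_{\rm loc}$ is not $\mu_{T_1}$-a.e.\ constant. Then there is a continuous calibrated model in which $V_{T_1}\le_{cx}v_{\rm loc}(X_{T_1})$ and $\E[\sqrt{V_{T_1}}]>\mu_{T_1}(\sqrt{v_{\rm loc}})$.
\end{proposition}

The models given by Theorem \ref{thm:main} may jump. Our last result shows that this does not affect price bounds. It allows any finite number of VIX dates, with overlapping windows, and preserves the whole surface of smiles exactly.

\begin{theorem}\label{thm:continuous}
Let Assumption \ref{ass:A} hold, let $s_1,\dots,s_N\in[0,T-\tau]$ and set $Z:=(X_{s_i},V_{s_i})_{i\le N}$.
\begin{enumerate}[label=(\roman*)]
\item The law of $Z$ in any calibrated model is a $\W_1$-limit of laws of $Z$ in continuous calibrated models.
\item Let $H\colon[0,\infty)^{2N}\to\R^d$ be continuous with at most linear growth. The set of price vectors $\E[H(Z)]$ of calibrated models is convex, and every point of its relative interior is the price vector of a continuous calibrated model.
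\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Shadows}

We use two known properties of shadows. The first is associativity \cite[Theorem 4.8]{BeJu16}: if $S^\rho(\eta_1+\eta_2)$ exists, then so do the shadows on the right-hand side of
\begin{equation}\label{eq:assoc}
 S^\rho(\eta_1+\eta_2)=S^\rho(\eta_1)+S^{\rho-S^\rho(\eta_1)}(\eta_2),
\end{equation}
and the equality holds. The second is the formula of Beiglb\"ock, Hobson and Norgilas \cite{BeHoNo22}. With $P_\eta(k):=\int(k-x)^+\eta(dx)$ for $k\in\R$, and $\co$ denoting the largest convex minorant, it reads
\begin{equation}\label{eq:BHN}
 P_{S^\rho(\eta)}=P_\rho-\co(P_\rho-P_\eta).
\end{equation}
We also recall that, for $\eta\le_{cx}\theta$ on $\X$ and a convex $h\in L^1(\theta)$ with second derivative measure $h''$,
\begin{equation}\label{eq:carr}
 \theta(h)-\eta(h)=\int_\X(P_\theta-P_\eta)\,dh''.
\end{equation}
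This follows from Tonelli's theorem after writing $h$ as an affine function plus a mixture of puts and calls.

\begin{lemma}\label{lem:necessary}
In a calibrated model, let $B\in\F_{T_1}$ and $\eta=\P(B,X_{T_1}\in\cdot)$. Then $\E[V\1_B]\ge G(\eta)$.
\end{lemma}

\begin{proof}
Fix a grid $F$. The measures $\eta_k:=\P(B,X_{t_k}\in\cdot)$ increase in the convex order and satisfy $\eta_k\le\mu_{t_k}$. If $S^F_{k-1}(\eta)\le_{cx}\eta_{k-1}$, then $S^F_{k-1}(\eta)\le_{cx}\eta_k\le\mu_{t_k}$, so $S^F_k(\eta)\le_{cx}\eta_k$ by minimality of the shadow. By induction, $\E[V\1_B]=\eta_n(f)-\eta(f)\ge G_F(\eta)$.
\end{proof}

\begin{lemma}\label{lem:intervals}
Let $\eta,\rho$ be measures on $\X$ such that $S:=S^\rho(\eta)$ exists, and let $h\in L^1(\rho)$ be convex. Then
\begin{equation}\label{eq:intervals}
 S(h)=\sup_g\{\eta(h+g)-\rho(g)\}=\sup_\I\{\eta(h+g^h_\I)-\rho(g^h_\I)\},
\end{equation}
where $g$ ranges over the bounded non-negative functions such that $h+g$ is convex.
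\end{lemma}

\begin{proof}
For such a function $g$, we have $\eta(h+g)\le S(h+g)\le S(h)+\rho(g)$. It remains to show that the last supremum is at least $S(h)$.

Let $e:=P_S-P_\eta\ge0$. The measures $S$ and $\eta$ are carried by $\X$ and have the same mass and mean. Hence the continuous function $e$ vanishes outside $\X$ and at infinity, and $\{e\ge\varepsilon\}$ is a compact subset of $\X$ for each $\varepsilon>0$. Let $I=(a,b)$ be a component of $\{e>\varepsilon\}$, so that $e(a)=e(b)=\varepsilon$.

With $D:=P_\rho-P_\eta$, formula \eqref{eq:BHN} gives $e=D-\co D$ and $P_{\rho-S}=\co D$. On $I$, the function $\co D$ lies strictly below $D$ and is therefore affine. Thus $(\rho-S)(I)=0$, and $\rho(g_I^h)=S(g_I^h)$. The second derivative of $e$ is $S-\eta$. The function $g^h_I$ has compact support, and its second derivative is $-h''|_I$ plus atoms at $a$ and $b$. Integrating by parts twice, we get
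\[
 \eta(g_I^h)-\rho(g_I^h)=-\int g^h_I\,de''=-\int(e-\varepsilon)\,d(g^h_I)''=\int_I(e-\varepsilon)\,dh''\ge0.
\]
Summing over finitely many components shows that the last supremum in \eqref{eq:intervals} is at least $\eta(h)+\int(e-\varepsilon)^+dh''$. As $\varepsilon\downarrow0$, this tends to $S(h)$ by \eqref{eq:carr}.
\end{proof}

Let $\eta\le\mu$ and let $F$ be a grid. We apply Lemma \ref{lem:intervals} successively with $\rho=\mu_{t_n},\dots,\mu_{t_1}$ and obtain
\begin{equation}\label{eq:G.dual}
 G_F(\eta)=\sup\Big\{\eta(h_0-f)-\sum_{k=1}^n\mu_{t_k}(h_{k-1}-h_k)\Big\},
\end{equation}
where the supremum is over the functions $h_0,\dots,h_n$ of Theorem \ref{thm:main} (iii). When $\T=\{T_1,T_2\}$, the lemma gives
\begin{equation}\label{eq:G.two}
 G(\eta)=\sup_\I\{\eta(g_\I)-\nu(g_\I)\}.
\end{equation}

\subsection{The attainable set: proofs of Theorems \ref{thm:main} and \ref{thm:two} and of Proposition \ref{prop:chain}}\label{ssec:proof.main}

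Let $\mathcal K$ be the set of probability measures on $\U\times\X^\T$, with the product $\sigma$-field, under which $(X_{T_1},U)\sim\bar\mu$ and $X_t\sim\mu_t$ for all $t$. We give $\mathcal K$ the topology of weak convergence of finite-dimensional marginals. By the theorems of Prokhorov and Kolmogorov, $\mathcal K$ is a projective limit of compact Hausdorff spaces, so it is compact.

For a grid $F$, let $\mathcal M_F\subseteq\mathcal K$ be the convex set of laws under which $(X_t)_{t\in F}$ is a martingale in the filtration generated by itself and $U$. These sets decrease when $F$ increases, and their intersection is $\Pi_M(\bar\mu)$. For a Borel set $A\subseteq\X\times\U$, let
\[
 L_A(\pi):=\E_\pi\big[\1_A(X_{T_1},U)\big(f(X_{T_2})-f(X_{T_1})\big)\big].
\]
Since the marginals are fixed, $X_t$ and $f(X_t)$ can be truncated with an $L^1$-error that is uniform over $\mathcal K$. Similarly, $\1_A$ can be approximated in $L^1(\bar\mu)$ by continuous functions with values in $[0,1]$. It follows that $\mathcal M_F$ is closed and that $L_A$ is continuous on $\mathcal K$.

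\begin{lemma}\label{lem:greedy}
Let $F$ be a grid and let $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_N=\X\times\U$ be Borel sets. There is $\pi\in\mathcal M_F$ such that $L_{A_j}(\pi)=G_F(\bar\mu_{A_j})$ for all $j$.
\end{lemma}

\begin{proof}
Set $\eta^j_k:=S^F_k(\bar\mu_{A_j})$ and $\theta^j_k:=\eta^j_k-\eta_k^{j-1}$. Then $\theta_0^j=\bar\mu_{A_j\setminus A_{j-1}}\ge0$. If $\theta^j_{k-1}\ge0$, then \eqref{eq:assoc} gives
\[
 \theta^j_k=S^{\mu_{t_k}-\eta_k^{j-1}}(\theta^j_{k-1}).
\]
By induction, all the $\theta^j_k$ are non-negative and $\theta^j_{k-1}\le_{cx}\theta^j_k$. Moreover, $\sum_j\theta_k^j=S_k^F(\mu)=\mu_{t_k}$. Strassen's theorem provides martingale kernels $K_k^j$ that send $\theta^j_{k-1}$ to $\theta^j_k$.

Draw $(X_{T_1},U)$ according to $\bar\mu$. If it falls in $A_j\setminus A_{j-1}$, generate $X_{t_1},\dots,X_{t_n}$ with the kernels $K^j_1,\dots,K^j_n$. Draw the coordinates $X_t$, $t\notin F$, independently with laws $\mu_t$. The resulting law belongs to $\mathcal M_F$, and $\P((X_{T_1},U)\in A_j,X_{T_2}\in\cdot)=\eta^j_n$.
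\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Consider the closed sets $\mathcal M_F$, for all grids $F$, and $\{L_A\le G(\bar\mu_A)\}$, for $A$ in the family. By Lemma \ref{lem:greedy} and since $G_F\le G$, finitely many of them always intersect. By compactness they have a common point, which lies in $\Pi_M(\bar\mu)$. Lemma \ref{lem:necessary} turns the inequalities into equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:necessary} shows that (i) implies (ii). The equivalence of (ii) and (iii) follows from \eqref{eq:G.dual}, because
\[
 \sup_A\int_A(h_0-f-v)\,d\bar\mu=\int(h_0-f-v)^+\,d\bar\mu.
\]

Assume (ii). We look for $\pi\in\bigcap_F\mathcal M_F$ such that $L_A(\pi)=\int_Av\,d\bar\mu$ for every $A$. By compactness, it suffices to treat one grid $F$ and the sets $B_1,\dots,B_N$ of one finite Borel partition.

Let $z:=(\int_{B_j}v\,d\bar\mu)_{j\le N}$. For a permutation $p$ of $\{1,\dots,N\}$, let $\pi^p$ be given by Lemma \ref{lem:greedy} for the sets $A^p_j:=B_{p(1)}\cup\dots\cup B_{p(j)}$, and let $z^p:=(L_{B_j}(\pi^p))_{j\le N}$. Given $c\in\R^N$, choose $p$ such that $c_{p(1)}\ge\dots\ge c_{p(N)}$. The coordinates of $z$ and those of $z^p$ both sum to $m$. Summation by parts and \eqref{eq:core} therefore give
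\[
 c\cdot(z-z^p)=\sum_{j=1}^{N-1}\big(c_{p(j)}-c_{p(j+1)}\big)\Big(\int_{A_j^p}v\,d\bar\mu-G_F(\bar\mu_{A_j^p})\Big)\ge0.
\]
Thus $c\cdot z\ge\min_pc\cdot z^p$ for every $c$. By separation, $z$ is a convex combination of the vectors $z^p$. The same combination of the laws $\pi^p$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Jensen's inequality, (i) implies (ii). Under (ii), comparing means gives $\bar\mu(v)=m$. Since $v\ge0$, we have $(g_I(x)-v)^+=(\ell_I(x)-f(x)-v)^+$, which is a convex function of $-\ell_I'x+f(x)+v$. This gives \eqref{eq:hinge}.

Assume now \eqref{eq:hinge}. The intervals of a family $\I$ are disjoint and $v\ge0$. Hence, for every Borel set $A$,
\[
 \int_Av\,d\bar\mu\ge\sum_{I\in\I}\int_A(v\wedge g_I)\,d\bar\mu
 =\sum_{I\in\I}\int_A\big(g_I-(g_I-v)^+\big)\,d\bar\mu\ge\bar\mu_A(g_\I)-\nu(g_\I).
\]
By \eqref{eq:G.two}, this is \eqref{eq:core}. So (iii) implies (i) by Theorem \ref{thm:main}.
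\end{proof}

For later use, note that the last computation with $A=\X\times\U$ shows that \eqref{eq:hinge} alone implies $\bar\mu(v)\ge G(\mu)=m$.

\subsection{The least element: proofs of Theorem \ref{thm:least} and Corollary \ref{cor:american}}

Both results follow from the next proposition.

\begin{proposition}\label{prop:level}
Let $r\in L^1(\mu)$. There is $v_r\in\V(\mu)$ for which all the sets $A_c:=\{v_r-r>c\}$, $c\in\R$, are tight. In every calibrated model,
\begin{equation}\label{eq:level}
 \E\big[(V-r(X_{T_1})-c)^+\big]\ge\mu\big((v_r-r-c)^+\big)=\max_A\Big\{G(\mu|_A)-\int_A(r+c)\,d\mu\Big\},
\end{equation}
and $A_c$ is the smallest maximizer up to null sets.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} (ii), the set $\V(\mu)$ is convex and closed in $L^1(\mu)$. It is non-empty by Proposition \ref{prop:chain}. It is uniformly integrable, because $(f+v)(X_{T_1})$ is a conditional expectation of $f(X_{T_2})$, whose law is fixed. Hence $\V(\mu)$ is weakly compact.

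Let $\vartheta(z):=\ln(1+e^z)$. The functional $v\mapsto\mu(\vartheta(v-r))$ is convex and continuous on $L^1(\mu)$, so it has a minimizer $v_r$ in $\V(\mu)$. The function $\gamma:=\vartheta'(v_r-r)$ takes values in $(0,1)$, and first-order optimality gives $\mu(\gamma(v-v_r))\ge0$ for all $v\in\V(\mu)$.

By Proposition \ref{prop:chain}, choose $v\in\V(\mu)$ for which all the sets $\{\gamma>s\}$ are tight. Then
\[
 0\le\mu(\gamma(v-v_r))=\int_0^1\Big(\int_{\{\gamma>s\}}(v-v_r)\,d\mu\Big)ds.
\]
The inner integral is non-positive by \eqref{eq:core}, and it is right-continuous in $s$. It therefore vanishes for every $s\in(0,1)$. Since $\vartheta'$ is an increasing bijection from $\R$ onto $(0,1)$, all the sets $A_c$ are tight for $v_r$.

For any $A$, \eqref{eq:core} gives
\[
 G(\mu|_A)-\int_A(r+c)\,d\mu\le\int_A(v_r-r-c)\,d\mu\le\mu\big((v_r-r-c)^+\big).
\]
Both inequalities are equalities for $A=A_c$, and the second is strict if $\mu(A_c\setminus A)>0$. Finally, by Lemma \ref{lem:necessary},
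\begin{equation}\label{eq:level2}
 \E\big[(V-r(X_{T_1})-c)^+\big]\ge\E\big[(V-r(X_{T_1})-c)\1_{A_c}(X_{T_1})\big]\ge G(\mu|_{A_c})-\int_{A_c}(r+c)\,d\mu.
\end{equation}
This proves \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
Let $v_\star$ be given by Proposition \ref{prop:level} with $r=0$. Since $\E[V]=m=\mu(v_\star)$, \eqref{eq:level} gives the convex order relation and the statements on $\Psi$. Formula \eqref{eq:super} follows from $v\wedge c=v-(v-c)^+$ and
\begin{equation}\label{eq:sqrt}
 \sqrt v=\int_0^\infty\frac{v\wedge c}{4c^{3/2}}\,dc.
\end{equation}

If a model attains $D_{\rm super}$, then $\E[(V-c)^+]=\Psi(c)$ for almost every $c>0$, and by continuity for every $c>0$. The first inequality in \eqref{eq:level2} is then an equality, so
\[
 \{V>c\}\subseteq\{v_\star(X_{T_1})>c\}\subseteq\{V\ge c\}\quad\text{a.s.}
\]
Letting $c$ range over the positive rationals, we get $V=v_\star(X_{T_1})$ a.s. Any least element attains $D_{\rm super}$, so this also proves uniqueness.

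For two maturities, insert \eqref{eq:G.two} in \eqref{eq:Psi} and exchange the two suprema. This gives $\Psi(c)=\sup_\I\{\mu((g_\I-c)^+)-\nu(g_\I)\}$, which is \eqref{eq:Psi.two} because the intervals are disjoint and $c\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:american}]
With $r:=\Phi-f$, the price is $\mu(\Phi)+\E[(V-r(X_{T_1}))^+]$. Apply \eqref{eq:level} with $c=0$. For two maturities, insert \eqref{eq:G.two} and exchange the suprema as above.
\end{proof}

\subsection{Subreplication: proofs of Theorem \ref{thm:sub} and Corollary \ref{cor:dual}}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The variables $V$ of all calibrated models are uniformly integrable. As in Subsection \ref{ssec:proof.main}, the laws of $(V,(X_t)_{t\in\T})$ therefore form a relatively compact set. Besides the marginal constraints, these laws are characterized by
\[
 \E\big[(X_t-X_s)\varphi(V,X_{r_1},\dots,X_{r_j})\big]=0,\qquad
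 \E\big[(f(X_{T_2})-f(X_{T_1})-V)\psi(V,X_{T_1})\big]=0,
\]
for $r_1,\dots,r_j\le s<t$ in $\T$ and bounded continuous $\varphi,\psi$. By uniform integrability, these conditions are closed and $\E[\sqrt V]$ is continuous. So $D_{\rm sub}$ is attained.

Let $\bar\mu\in\Pi(\mu,\Leb)$ and $\Gamma(u):=G(\bar\mu_{[0,u]})$. By Proposition \ref{prop:chain}, there is $\hat v\in\V(\bar\mu)$ with
\[
 \Gamma(u)=\int_{\X\times[0,u]}\hat v\,d\bar\mu\qquad\text{for all }u.
\]
Thus $\Gamma$ is absolutely continuous, and $\Gamma'(u)$ is the conditional mean of $\hat v$ given the second coordinate. By Jensen's inequality,
\begin{equation}\label{eq:sub.upper}
 D_{\rm sub}\le\bar\mu\big(\sqrt{\hat v}\big)\le\int_0^1\sqrt{\Gamma'(u)}\,du.
\end{equation}

Now take an optimal model with a rank $U$. Write $V=q(U)$ with $q$ non-decreasing, and let $\bar\mu$ be the law of $(X_{T_1},U)$. Lemma \ref{lem:necessary} gives $\Gamma(u)\le\int_0^uq$. For $c>0$ and $u_c:=\P(V\le c)$, we deduce that
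\[
 \bar\mu(\hat v\wedge c)\le\Gamma(u_c)+c(1-u_c)\le\int_0^{u_c}q(u)\,du+c(1-u_c)=\E[V\wedge c].
\]
By \eqref{eq:sqrt} and optimality, equality holds for almost every $c$. So $\hat v$ has the same law as $V$, with quantile function $q$. Its integral over a set of measure $u$ is then at least $\int_0^uq$. Hence $\Gamma(u)=\int_0^uq=\E[V\1_{\{U\le u\}}]$ for every $u$, and equality holds throughout \eqref{eq:sub.upper}.

For two maturities, the measure $\P(U\le u,X_{T_2}\in\cdot)$ dominates $S^\nu(\bar\mu_{[0,u]})$ in the convex order, and we have just shown that both give the same integral to $f$. If $f$ is strictly convex, they coincide by \eqref{eq:carr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Let $\mathcal C$ be the convex set of laws $\bar\mu(dx,dv)$ on $\X\times[0,\infty)$ with first marginal $\mu$ and $\int v\,d\bar\mu<\infty$. For $\beta_0>0$ and a finitely supported non-negative family $(\beta_I)$, set
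\[
 \Lambda(\bar\mu,\beta):=\int\Big(\sqrt v+\beta_0v+\sum_I\beta_I(g_I(x)-v)^+\Big)d\bar\mu-\beta_0m-\sum_I\beta_I\,\nu(g_I).
\]
This function is affine in each argument, and its sublevel sets in $\bar\mu$ are weakly compact. The minimax theorem gives $\inf_{\bar\mu}\sup_\beta\Lambda=\sup_\beta\inf_{\bar\mu}\Lambda$.

The supremum over $\beta$ equals $\int\sqrt v\,d\bar\mu$ if \eqref{eq:hinge} holds and $\int v\,d\bar\mu\le m$, and is infinite otherwise. By Theorem \ref{thm:two} and the remark after its proof, these constraints describe exactly the laws of $(X_{T_1},V)$. So the left-hand side is $D_{\rm sub}$.

The infimum over $\bar\mu$ is computed pointwise in $x$. The integrand is concave in $v$ between the finitely many points $0$ and $g_I(x)$, $\beta_I>0$, and increases after the last of them. Its minimum is attained at one of these points, which can be chosen measurably.
\end{proof}

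\subsection{Continuous models: proofs of Proposition \ref{prop:localvol} and Theorem \ref{thm:continuous}}\label{ssec:proof.continuous}

Under Assumption \ref{ass:A}, the local volatility equation has strong solutions, and continuous, strictly positive transition densities \cite{Fr64}. We use two further results.

The first is the superposition principle \cite[Theorem 1.1]{BoRoSh21}. If $\alpha$ is Borel and $0\le\alpha(t,y)\le C(1+y^2)$, then every weakly continuous probability solution of $\partial_tp=\frac12\partial_{yy}(\alpha p)$ is the flow of marginals of a solution of the associated martingale problem.

The second is Lowther's theorem \cite{Lo08,Lo09}, see also \cite{BePaSc22}. Let $(\rho_t)_{t\in[a,b]}$ be weakly continuous and increasing in the convex order, and suppose that the support of $\rho_t$ is an interval for every $t>a$. Then there is a continuous Markov martingale $Y$ with these marginals and with the \emph{Lipschitz property}: if $s<t$ and $\psi$ is bounded and $L$-Lipschitz, then $\E[\psi(Y_t)\mid Y_s]$ is an $L$-Lipschitz function of $Y_s$.

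\begin{proof}[Proof of Proposition \ref{prop:localvol}]
Write $\mu=\mu_{T_1}$ and $T_2=T_1+\tau$. Let $p_x(t,y)$ be the transition density from $(T_1,x)$. Choose a compact interval $K\subset\X$ on which $v_{\rm loc}$ is not $\mu$-a.e.\ constant. Let $c$ be the $\mu$-average of $v_{\rm loc}$ on $K$ and $a:=(v_{\rm loc}-c)\1_K$, so that $\mu(a)=0$. Take a smooth function $\kappa$ with compact support in $(T_1,T_2]\times\X$ such that $\int\kappa(T_2,y)f''(y)\,dy=1$. Define
\[
 p^\varepsilon_x:=p_x-\varepsilon a(x)\,\partial_{yy}\kappa,\qquad
 (\sigma^\varepsilon_x)^2:=\frac{\sigma^2y^2p_x-2\varepsilon a(x)\,\partial_t\kappa}{y^2p_x^\varepsilon}.
\]
For $x\in K$, the densities $p_x$ are uniformly bounded below on the support of $\kappa$. Hence, for small $\varepsilon\in(0,1)$, each $p_x^\varepsilon(t,\cdot)$ is a positive probability density. Moreover, $\sigma_x^\varepsilon$ is Borel in $x$, continuous in $(t,y)$, bounded and bounded away from $0$. By construction, $\partial_tp^\varepsilon_x=\frac12\partial_{yy}((\sigma_x^\varepsilon)^2y^2p_x^\varepsilon)$.

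The martingale problem for $dX_t=\sigma_x^\varepsilon(t,X_t)X_t\,dB_t$, $X_{T_1}=x$, is well posed, as one sees in logarithmic coordinates, and its solution depends measurably on $x$ \cite{StVa79}. By superposition, its marginals are $p_x^\varepsilon$. We use these dynamics on $[T_1,T_2]$, with $x=X_{T_1}$, and the local volatility dynamics at all other times. This model is continuous, and it is calibrated because $\mu(a)=0$.

Integration by parts gives $V_{T_1}=v(X_{T_1})$, where
\[
 v=v_{\rm loc}-\varepsilon a=(1-\varepsilon)v_{\rm loc}+\varepsilon\big(c\1_K+v_{\rm loc}\1_{K^c}\big).
\]
The last bracket is a conditional expectation of $v_{\rm loc}$ under $\mu$, and differs from it on a set of positive measure. Both claims follow from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
Fix a calibrated model, and times $0=t_0<\dots<t_n=T$ that include all the $s_i$ and $s_i+\tau$. For $k\le l$, set $M_k^l:=\E[f(X_{t_l})\mid\F_{t_k}]$. Each $V_{s_i}$ has the form $M_k^l-M_k^k$. For (i), it is therefore enough to approximate the joint law of all the $X_{t_k}$ and $M_k^l$.

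\medskip
{\bf Step 1:} We reduce to the case where
\begin{equation}\label{eq:support}
 \P(X_t\in\cdot\mid C)\text{ has full support in }\X\text{ whenever }C\in\F_{t_k},\ \P(C)>0\text{ and }t>t_k.
\end{equation}
Add to the space a Brownian motion $B$ and an index $J\in\{0,\dots,n\}$, independent of each other and of the model, with $\P(J=k)=\varepsilon$ for $k<n$. Let $X'$ equal $X$ up to time $t_J$, and solve the local volatility equation driven by $B$ afterwards. Set
\[
 \F'_t:=\F_t\vee\sigma(B_s:s\le t)\vee\sigma(\{J=k\}:t_k<t).
\]
The process $X'$ is adapted to $(\F'_t)$, has marginals $(\mu_t)$, and is a martingale for $(\F'_t\vee\sigma(J))$. So $X'$ and $(\F_t')$ form a calibrated model. It satisfies \eqref{eq:support}, because $\P(J\le k\mid\F'_{t_k})>0$ a.s. By independence, $\E[f(X_{t_l})\mid\F'_{t_k}]=M_k^l$. Moreover, $\|X'_{t_l}-X_{t_l}\|_1$ and $\|f(X'_{t_l})-f(X_{t_l})\|_1$ are $O(\varepsilon)$. Letting $\varepsilon\to0$ justifies the reduction.

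\medskip
{\bf Step 2:} We discretize the information. Fix $\delta>0$. Finite sums of variables $\1_C\psi(X_{t_{k+1}})$, with $C\in\F_{t_k}$ and $\psi$ bounded and Lipschitz, are dense in $L^1(\F_{t_k}\vee\sigma(X_{t_{k+1}}))$. For each $k<l$, we choose such a sum within $L^1$-distance $\delta$ of $\E[M_{k+1}^l\mid\F_{t_k}\vee\sigma(X_{t_{k+1}})]$. Let $L\ge1$ be a common Lipschitz constant of these sums in the variable $X_{t_{k+1}}$.

Let $U_k$ be the $\F_{t_k}$-measurable variable, with countably many values, that records the following: $U_{k-1}$ if $k\ge1$, the indicators of the finitely many events $C$ used at step $k$, and the integer parts of $LX_{t_k}/\delta$ and of $M_k^l/\delta$ for $l\ge k$. There are then functions $\psi_k^l$, bounded and $L$-Lipschitz in the second variable, such that
\begin{equation}\label{eq:psi}
 \big\|\E[M_{k+1}^l\mid\F_{t_k}\vee\sigma(X_{t_{k+1}})]-\psi_k^l(U_k,X_{t_{k+1}})\big\|_1\le\delta.
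\end{equation}
We define $\hat M_k^l(U_k):=\E[M_k^l\mid U_k]$, so that $|M_k^l-\hat M_k^l(U_k)|\le\delta$.

\medskip
{\bf Step 3:} We build a continuous model. First, $X$ is continuous in $L^1$. Indeed, its one-sided $L^1$-limits at time $t$ exist and have law $\mu_t$. Such a limit and $X_t$ have the same law, and one is a conditional expectation of the other, so they are equal.

Consequently, when $\P(U_k=u)>0$, the laws $\P(X_t\in\cdot\mid U_k=u)$, $t\in[t_k,t_{k+1}]$, are weakly continuous. They increase in the convex order, and have full support for $t>t_k$ by \eqref{eq:support}. Let $Y^{k,u}$ be the continuous martingale given by Lowther's theorem. It stays positive, since its terminal value is positive.

Start with $(\tilde U_0,\tilde X_0)\sim(U_0,X_0)$. Given the past at time $t_k$, on $\{\tilde U_k=u\}$, let $\tilde X$ evolve on $[t_k,t_{k+1}]$ as $Y^{k,u}$ conditioned to start from $\tilde X_{t_k}$. Then draw $\tilde U_{k+1}$ from the conditional law of $U_{k+1}$ given $(U_k,X_{t_{k+1}})$, evaluated at $(\tilde U_k,\tilde X_{t_{k+1}})$. By induction,
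\begin{equation}\label{eq:samelaw}
 (\tilde U_k,\tilde X_t)\sim(U_k,X_t)\ \text{ for }t\in[t_k,t_{k+1}],\qquad(\tilde U_n,\tilde X_T)\sim(U_n,X_T).
\end{equation}
Since $U_{k+1}$ determines $U_k$, we also have $(\tilde U_k)_{k\le n}\sim(U_k)_{k\le n}$. Let $\tilde\F_t$ be generated by $(\tilde X_s)_{s\le t}$ and $(\tilde U_k)_{t_k\le t}$. Then $\tilde X$ is a continuous calibrated model.

\medskip
{\bf Step 4:} We compare the conditional expectations. Fix $k<l$. Write $\psi=\psi^l_k$ and
\[
 \varphi(U_k,X_{t_{k+1}}):=\E[\hat M_{k+1}^l(U_{k+1})\mid U_k,X_{t_{k+1}}].
\]
By construction,
\[
 \E[\hat M_{k+1}^l(\tilde U_{k+1})\mid\tilde\F_{t_k}]=\E[\varphi(\tilde U_k,\tilde X_{t_{k+1}})\mid\tilde\F_{t_k}].
\]
We approximate the right-hand side in three stages.
\begin{itemize}
\item Conditioning in \eqref{eq:psi} on $(U_k,X_{t_{k+1}})$ gives $\|(\varphi-\psi)(U_k,X_{t_{k+1}})\|_1\le2\delta$. By \eqref{eq:samelaw}, replacing $\varphi$ by $\psi$ costs at most $2\delta$ in $L^1$.
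\item On $\{\tilde U_k=u\}$, the variable $\E[\psi(\tilde U_k,\tilde X_{t_{k+1}})\mid\tilde\F_{t_k}]$ is an $L$-Lipschitz function of $\tilde X_{t_k}$, and $\tilde X_{t_k}$ lies in an interval of length $\delta/L$. This variable is therefore within $\delta$ of $\E[\psi(\tilde U_k,\tilde X_{t_{k+1}})\mid\tilde U_k]$.
\item Conditioning in \eqref{eq:psi} on $U_k$ and using \eqref{eq:samelaw}, we see that the latter is within $\delta$ of $\hat M^l_k(\tilde U_k)$ in $L^1$.
\end{itemize}
Altogether,
\[
 \big\|\E[\hat M_{k+1}^l(\tilde U_{k+1})\mid\tilde\F_{t_k}]-\hat M_k^l(\tilde U_k)\big\|_1\le4\delta.
\]
By \eqref{eq:samelaw}, we also have $|f(\tilde X_{t_l})-\hat M_l^l(\tilde U_l)|\le\delta$. Backward induction on $k$ yields
\[
 \big\|\E[f(\tilde X_{t_l})\mid\tilde\F_{t_k}]-\hat M_k^l(\tilde U_k)\big\|_1\le(4n+1)\delta.
\]
In both models, the value of the asset at time $t_k$ is within $\delta$ of the same function of the $k$-th label, and the labels have the same joint law. The $\W_1$-distance between the two laws of $Z$ is thus at most $\delta$ times a constant that depends only on $n$ and $N$. This proves (i).

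\medskip
{\bf Step 5:} Let $\mathcal D$ be the set of price vectors of calibrated models, and $\mathcal D_c$ that of continuous calibrated models. Both are convex, since two models can be mixed by a coin observed at time $0$. By (i), they have the same closure. Convex subsets of $\R^d$ with the same closure have the same relative interior, which proves (ii).
\end{proof}

\end{document}
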